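\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{ex}[defn]{Example}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rem}[defn]{Remark}
\newtheorem{rems}[defn]{Remarks}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cn}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Pn}{\mathcal{P}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bond}{\mathsf{b}}
\newcommand{\m}{\mathrm{M}}
\newcommand{\n}{\mathrm{N}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\en}{E$_0$}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
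\DeclareMathOperator{\Exp}{Exp}

\title[Inequivalent half-sided modular inclusions]{Inequivalent half-sided modular inclusions with isomorphic subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L37; Secondary 46L55, 81T05, 81T40}
\keywords{half-sided modular inclusion, E$_0$-semigroup, complementary semigroup, holomorphic net, split property, type III$_1$ factor}

\begin{document}

\begin{abstract}
We study the local algebras of a chiral net by tensoring them with their images under a modular conjugation. If two holomorphic nets have a common subnet of finite index, we show that any finite collection of local algebras of the first is unitarily equivalent to the corresponding collection for the second. This disproves Weiner's conjecture that a standard half-sided modular inclusion is determined by its underlying inclusion of factors. We exhibit a single inclusion carrying infinitely many inequivalent standard half-sided modular vectors. In contrast, a completely rational conformal net is determined by the cocycle conjugacy class of its translation \en-semigroup.
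\end{abstract}

\maketitle

\section{Introduction}

A half-sided modular inclusion consists of von Neumann algebras $\n\subsetneq\m$ and a unit vector $\Omega$, cyclic and separating for both, such that one half of the modular group of $(\m,\Omega)$ maps $\n$ into itself. Such inclusions occur in quantum field theory when a region is moved into itself by a lightlike translation. By a theorem of Wiesbrock (\cite{Wi}, see also \cite{AZ}), each of them produces a unitary group whose adjoint action restricts to an \en-semigroup $\alpha$ on $\m$, with $\n=\alpha_1(\m)$.

The inclusion is called standard if $\Omega$ is also cyclic for $\n'\cap\m$. Guido, Longo and Wiesbrock \cite{GLW} showed that standard half-sided modular inclusions of factors correspond to strongly additive M\"obius covariant nets $\A$ on the circle, through $\m=\A(0,\infty)$ and $\n=\A(1,\infty)$. So a whole chiral theory is encoded in two factors and a vector, and it is natural to ask whether the vector is needed.

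In \cite{We} Weiner proved an algebraic form of Haag's theorem: a split net is determined by the position of its local algebras, with no reference to the vacuum or to the symmetry group. His theorem uses infinitely many local algebras, and he conjectured that two are enough. That is, two standard half-sided modular inclusions of factors should be unitarily equivalent, vectors included, as soon as the inclusions $\n\subset\m$ are unitarily equivalent. To our knowledge the conjecture has remained open.

In this paper we show that it is false, and that it stays false when the two algebras are replaced by any finite number. Let $\A$ and $\B$ be holomorphic nets with a common subnet of finite index. We prove that for every finite subset $\Sigma$ of the circle there is a unitary carrying $\A(I)$ onto $\B(I)$ for all intervals $I$ with end points in $\Sigma$. This applies to the nets of any two even unimodular lattices of the same rank, and in rank $24$ to the moonshine net as well.

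Our method resembles an idea of Margetts and Srinivasan (\cite{MS1}, \cite{MS2}). They study an \en-semigroup $\alpha$ on a factor together with its complementary semigroup $\alpha'$, obtained by conjugating $\alpha$ with the modular conjugation. On a type I factor their invariants of the pair are those of the tensor product $\alpha\ot\alpha'$, and in general they serve to tell semigroups apart. Here a similar doubling serves the opposite purpose. For a holomorphic net, finitely many ranges of $\alpha\ot\alpha'$ always lie in one universal position, and this remains so when $\alpha'$ is taken from a second net as above. The complementary semigroup thus acts as an inverse, and it can be cancelled. The view of holomorphic nets as invertible objects is due to Bartels, Douglas and Henriques \cite{BDH}. To join the two nets we use constructions from boundary conformal field theory, due to Longo and Rehren \cite{LR2} and to Bischoff, Kawahigashi, Longo and Rehren \cite{BKLR2}.

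The sections are arranged in the following way. Section \ref{prelims} sets up notation and recalls the facts on factors and nets that we use, along with the lattice and moonshine examples.

In Section \ref{polygons} we regard the local algebras of a subdivided circle as a polygon of commuting factors. We define a model polygon built from the injective type III$_1$ factor, and prove that the polygon of any net absorbs the model under tensor products.

In Section \ref{braided} we place two holomorphic nets inside one non-local net, and compute relative commutants in it.

In Section \ref{doubling} we show that the polygon of the first net, tensored with the complementary polygon of the second, is the model. The main result, Theorem \ref{main}, follows by cancellation.

In Section \ref{counter} we deduce the counterexamples to Weiner's conjecture. There are inclusions with arbitrarily many inequivalent vectors coming from holomorphic nets, and there is an inclusion with infinitely many if the split property is not required.

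In Section \ref{cocycle} we show that the information lost by the single inclusion is kept by the semigroup, even up to cocycle conjugacy. Here we combine the relative commutant argument of \cite{MS2} with the uniqueness of thermal states proved in \cite{CLTW}.

It is not clear to us exactly what the inclusion remembers about a holomorphic net. Nets with a common subnet of finite index have the same central charge in all our examples. We do not know whether the central charge is determined by the inclusion, nor whether it determines the inclusion.

\section{Preliminaries}\label{prelims}

Here we collect the results from the literature on which the proofs depend.

{\bf Notations:} Hilbert spaces are separable and von Neumann algebras have separable predual. The symbol $\ot$ denotes the spatial tensor product, and $X\vee Y$ is the von Neumann algebra generated by $X$ and $Y$. We write $R_\infty$ for the injective type III$_1$ factor, acting on a fixed Hilbert space.

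We identify the circle with $\Real\cup\{\infty\}$. An interval is a non-empty, non-dense, connected open subset. Its complementary interval is $I'$, and its image under $s\mapsto -s$ is $-I$. We write $K\Subset L$ if the closure of $K$ lies in $L$. For bounded intervals, $I_1<I_2$ means that $I_1$ lies to the left of $I_2$, a common end point being allowed.

\medskip

We need four facts about factors.
\begin{itemize}
\item[(F1)] Any two non-zero normal unital representations of a type III factor are unitarily equivalent.
\item[(F2)] $X\ot R_\infty\cong R_\infty$ for every injective factor $X$, by the uniqueness theorem of Connes and Haagerup \cite{Ha}. Also $R_\infty\cong\bigotimes_{k\geq1}(M_2(\Comp),\varphi_k)$ for suitable faithful states $\varphi_k$ (see \cite{AW}).
\item[(F3)] If $\psi_1,\psi_2$ are normal states on a type III$_1$ factor, then the infimum of $\norm{\psi_1\circ\Ad u-\psi_2}$ over its unitaries $u$ is zero \cite{CS}.
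\item[(F4)] If $P$ is a factor and $X$ is a von Neumann algebra with $P\ot1\subseteq X\subseteq P\ot Q$, then $X=P\ot X_0$, where $1\ot X_0=(P\ot 1)'\cap X$ \cite{GK}.
\end{itemize}

\begin{defn}
A \emph{net} $\A$ assigns to each interval $I$ a von Neumann algebra $\A(I)$ on a Hilbert space $H_\A\neq\Comp$, so that
\begin{itemize}
\item[(i)] $\A(I)$ increases with $I$, and the algebras of disjoint intervals commute;
\item[(ii)] $U(g)\A(I)U(g)^*=\A(gI)$ for a strongly continuous unitary representation $U$ of $\mathrm{PSL}(2,\Real)$, whose generator of rotations $L_0$ is positive;
\item[(iii)] the invariant vectors of $U$ are the multiples of a unit vector $\Omega$, which is cyclic for $\bigvee_I\A(I)$.
\end{itemize}
\end{defn}

The following consequences are standard (see \cite{GF}, \cite{GL}). Each $\A(I)$ is a type III$_1$ factor with $\Omega$ cyclic and separating. It is generated by the $\A(K)$ with $K\Subset I$, and $\A(I)'=\A(I')$. The modular group of $(\A(I),\Omega)$ is given by the M\"obius transformations fixing the end points of $I$. The modular conjugation $J$ of $(\A(0,\infty),\Omega)$ reverses translations, and $J\A(I)J=\A(-I)$. We write $\omega$ for the vacuum state.

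A net is \emph{strongly additive} if $\A(I)=\A(I_1)\vee\A(I_2)$ whenever $I_1,I_2$ are obtained by removing a point from $I$. It is \emph{split} if $K\Subset L$ implies that some type I factor lies between $\A(K)$ and $\A(L)$. The local algebras of a split net are injective. If $K\Subset L$, and $I_-,I_+$ are the components of $L\setminus\overline K$, then
\begin{equation}\label{mu}
\A(I_-)\vee\A(I_+)\subseteq\A(K)'\cap\A(L).
\end{equation}
A split, strongly additive net is \emph{completely rational} if this inclusion has finite index \cite{KLM}, and \emph{holomorphic} if equality holds in \eqref{mu}.

\begin{defn}
Two nets are \emph{commensurable} if some completely rational net $\Cn$ is isomorphic to a subnet of finite index in each of them.
\end{defn}

A subnet of finite index in a completely rational net is itself completely rational \cite{Lo}. So for holomorphic nets this just asks for a common subnet of finite index.

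Let $\A$ be strongly additive and set $\m=\A(0,\infty)$. The translations define an \en-semigroup $\alpha=\alpha^\A$ on $\m$, with
$$\alpha_t(\m)=\A(t,\infty),\qquad \alpha_t(\m)'\cap\m=\A(0,t)\qquad(t>0).$$
The complementary semigroup of \cite{MS2} is $\alpha_t'(y)=J\alpha_t(JyJ)J$, acting on $\m'=\A(-\infty,0)$. It is translation to the left. The triple
$$\iota(\A)=\big(\A(1,\infty)\subset\A(0,\infty),\,\Omega\big)$$
is a standard half-sided modular inclusion. Two such triples are \emph{equivalent} if one unitary matches both the algebras and the vectors. To distinguish them we use the number
$$h(\A)=\dim\ker(L_0-1).$$

\begin{lem}\label{h}
If $\A$ and $\B$ are strongly additive and $\iota(\A)$ is equivalent to $\iota(\B)$, then $h(\A)=h(\B)$.
\end{lem}

\begin{proof}
The unitary also matches the relative commutants $\A(0,1)$ and $\B(0,1)$. Hence it intertwines the modular groups of the three intervals $(0,\infty)$, $(1,\infty)$ and $(0,1)$. The corresponding one-parameter subgroups generate $\mathrm{PSL}(2,\Real)$, so the two representations of this group are equivalent.
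\end{proof}

Since $L_0$ has spectrum in the non-negative integers and kernel $\Comp\Omega$, the number $h$ is additive under tensor products. This includes infinite tensor products taken along the vacuum vectors.

\begin{ex}\label{lattice}
A positive definite even lattice $\Lambda$ of rank $r$ defines a completely rational, diffeomorphism covariant net $\A_\Lambda$, which is holomorphic when $\Lambda$ is unimodular \cite{DX}. Orthogonal sums give tensor products, sublattices of finite index give subnets of finite index, and
$$h(\A_\Lambda)=r+\#\{\lambda\in\Lambda:(\lambda,\lambda)=2\}.$$
Thus $h=744$ for $E_8^{\oplus3}$, and $h=24$ for the Leech lattice.

Let $\Lambda_1,\Lambda_2$ be even, unimodular and of the same rank. They become isomorphic after adding a hyperbolic plane \textup{(\cite{Se}, Chapter V)}. By Witt's cancellation theorem they are isometric over $\mathbb{Q}$, so they have a common sublattice of finite index. Hence $\A_{\Lambda_1}$ and $\A_{\Lambda_2}$ are commensurable.
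\end{ex}

\begin{ex}\label{moon}
The moonshine net $\A^\natural$ of Kawahigashi and Longo \cite{KL} is holomorphic and has $h(\A^\natural)=0$. Both $\A^\natural$ and $\A_{E_8}^{\ot3}$ contain, with finite index, the $48$th tensor power of the Virasoro net of central charge $1/2$. So they are commensurable.
\end{ex}

\section{Polygons of factors}\label{polygons}

In this section we define the model polygon and show that every net absorbs it. Fix $n\geq3$, and read indices modulo $n$.

\begin{defn}
A \emph{polygon} is an $n$-tuple $(\m_1,\ldots,\m_n)$ of mutually commuting factors on a Hilbert space. Two polygons are equivalent, written $\cong$, if a single unitary carries each entry of the first onto the corresponding entry of the second. Tensor products of polygons are taken entry by entry.
\end{defn}

For a factor $X\subseteq B(H)$, the \emph{bond} $\bond_j(X)$ is the polygon on $H$ with $X$ in position $j$, the commutant $X'$ in position $j+1$, and scalars elsewhere. The \emph{model polygon} is
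$$\E=\bond_0(R_\infty)\ot\cdots\ot\bond_{n-1}(R_\infty).$$
By (F1) and (F2), for every injective factor $X$ we have
\begin{equation}\label{bondeq}
\bond_j(X)\ot\bond_j(R_\infty)=\bond_j(X\ot R_\infty)\cong\bond_j(R_\infty).
\end{equation}

Fix real numbers $s_0<s_1<\cdots<s_{n-1}<0$. Any $n$ points of the circle can be put in such a position by a M\"obius transformation. Set $I_j=(s_{j-1},s_j)$ for $1\leq j\leq n-1$, and $I_n=(s_0,s_{n-1})'$. Thus $I_j$ and $I_{j+1}$ meet at $s_j$. The polygon of a net $\A$ and its \emph{complementary polygon} are
$$\Sp(\A)=\big(\A(I_j)\big)_{j=1}^n,\qquad \Sp'(\A)=\big(J\A(I_j)J\big)_{j=1}^n=\big(\A(-I_j)\big)_{j=1}^n.$$

To produce a bond we build a copy of $R_\infty$ out of matrix algebras that move towards an end point. The method is that of Araki \cite{Ar} and Connes \cite{Co}. We give the details because the location of the matrix algebras matters.

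Let $\m=\A(0,\infty)$ and let $\varphi$ be a faithful state on $M_2(\Comp)$. A unital embedding $e:M_2(\Comp)\to\m$ with range $F$ identifies $\m$ with $M_2(\Comp)\ot(F'\cap\m)$. Denote the conditional expectation $\varphi\ot\id$ of $\m$ onto $F'\cap\m$ by $E_e$.

\begin{lem}\label{matrix}
Given $\varphi$, $\delta>0$ and $s>0$, there are a bounded interval $I\subset(s,\infty)$ and a unital embedding $e:M_2(\Comp)\to\A(I)$ such that $\norm{\omega\circ E_e-\omega}<\delta$ in $\m_*$.
\end{lem}

\begin{proof}
Choose a unital embedding $e_0$ into $\A(1,2)$, and put $\omega_0=\omega\circ E_{e_0}$. By (F3) there is a unitary $u\in\m$ with $\norm{\omega\circ\Ad u-\omega_0}<\delta/2$. By Kaplansky's density theorem we may take $u\in\A(1/r,r)$ for some $r>2$. Set $e=\Ad u\circ e_0$, so that $E_e=\Ad u\circ E_{e_0}\circ\Ad u^*$. Since $\omega_0\circ E_{e_0}=\omega_0$,
$$\norm{\omega\circ E_e-\omega}=\norm{\omega\circ\Ad u\circ E_{e_0}-\omega\circ\Ad u}\leq2\norm{\omega\circ\Ad u-\omega_0}<\delta.$$
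The dilations preserve $\m$ and $\omega$, and a large dilation moves $(1/r,r)$ into $(s,\infty)$.
\end{proof}

\begin{prop}\label{splitoff}
There is a subfactor $R\subset\A(1,\infty)$, isomorphic to $R_\infty$, such that $\m=R\ot(R'\cap\m)$.
\end{prop}

\begin{proof}
Take the states $\varphi_k$ of (F2). By Lemma \ref{matrix} there are matrix algebras $F_k$, contained in the algebras of pairwise disjoint bounded intervals in $(k,\infty)$, whose expectations $E_k$ for $\varphi_k$ satisfy $\norm{\omega\circ E_k-\omega}<2^{-k}$. The $F_k$ commute with one another, and so do the $E_k$. Put $R=\bigvee_kF_k$ and $R^c=R'\cap\m$.

The functionals $\psi=\omega(y\,\cdot\,z)$, with $y,z\in\A(0,s)$ and $s>0$, are total in $\m_*$. For $k>s$ the elements $y,z$ commute with $F_k$. As $E_k$ is a bimodule map over $F_k'\cap\m$, we get
$$\norm{\psi\circ E_k-\psi}\leq2^{-k}\norm{y}\norm{z}\qquad(k>s).$$
Since the $E_k$ are commuting contractions, it follows that $\psi\circ E_{l+1}\cdots E_k$ converges in norm as $k\to\infty$, for each $l\geq0$ and then for every $\psi\in\m_*$. Write the limit as $\psi\circ T_l$. Each $T_l$ is a normal unital completely positive map on $\m$, and the same estimate gives $\psi\circ T_l\to\psi$ as $l\to\infty$.

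For $k>l$ we have $E_kT_l=T_l$, so $T_l(x)$ commutes with $F_k$. Expanding $T_l(x)$ in matrix units of $F_1\vee\cdots\vee F_l$, we find that its coefficients commute with every $F_k$. Hence $T_l(x)\in R\vee R^c$, and letting $l\to\infty$ gives $\m=R\vee R^c$.

Let $\varphi_\infty=\bigotimes_k\varphi_k$. For $x\in\bigcup_l(F_1\vee\cdots\vee F_l)$ and $y\in R^c$ we have $T_0(xy)=\varphi_\infty(x)y$. So the normal state $\omega\circ T_0$ takes the value $\varphi_\infty(x)\omega(y)$ on $xy$. These products span a weakly dense $*$-subalgebra of $\m$. Therefore the GNS representation of $\omega\circ T_0$ sends $xy$ to $\pi_{\varphi_\infty}(x)\ot\pi_\omega(y)$. It is faithful because $\m$ is a factor, and $\pi_\omega$ is faithful and normal on $R^c$. Thus it identifies $\m$ with $R_\infty\ot R^c$, and $R$ with $R_\infty\ot1$.
\end{proof}

\begin{prop}\label{absorb}
$\Sp(\A)\ot\E\cong\Sp(\A)$ for every net $\A$.
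\end{prop}

\begin{proof}
It is enough to show that $\Sp(\A)\ot\bond_j(R_\infty)\cong\Sp(\A)$ for each $j$. After a M\"obius transformation we may assume that $I_j=(1,\infty)$ and $I_{j+1}=(-\infty,0)$. The other intervals then lie in $(0,1)$.

Let $\n=\A(1,\infty)$, and take $R$ from Proposition \ref{splitoff}. By (F4), $\n=R\ot(R'\cap\n)$. An isomorphism $R\to R\ot R_\infty$, together with the identity on $R'\cap\m$, gives an isomorphism $\Phi:\m\to\m\ot R_\infty$. It maps $\n$ onto $\n\ot R_\infty$, and $\Phi(y)=y\ot1$ for $y\in\A(0,1)$.

By (F1), $\Phi=\Ad V$ for a unitary $V$. Taking commutants, $\Ad V$ maps $\A(I_{j+1})=\m'$ onto $\A(I_{j+1})\ot R_\infty'$. So $V$ is the required equivalence.
\end{proof}

\section{Braided products of nets}\label{braided}

Throughout this section $\A$ and $\B$ are holomorphic nets containing a completely rational net $\Cn$ with finite index, and all intervals are bounded. We construct a net in which $\A$ commutes with everything to its right, and $\B$ with everything to its left. The construction comes from \cite{BKLR2}. Lemma \ref{split} and Proposition \ref{relcom} are versions of results on boundary nets in \cite{LR2} and \cite{BKLR2}, and we prove them directly in the form needed here.

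Let $\mathfrak{c}=\bigcup_I\Cn(I)$. Consider the category of transportable localised endomorphisms of $\mathfrak c$ with finite dimension (see \cite{GL}, \cite{KLM}). Its intertwiner spaces are finite dimensional. If $\rho$ and $\sigma$ are localised in $I$, then $\Hom(\rho,\sigma)$ consists of the elements of $\Cn(I)$ which intertwine their restrictions to $\Cn(I)$. We choose the braiding $\varepsilon(\rho,\sigma)\in\Hom(\rho\sigma,\sigma\rho)$ which equals $1$ when $\rho$ is localised to the left of $\sigma$. We use two facts about Q-systems in this category (see \cite{LR1}, \cite{BKLR1}, \cite{BKLR2}).

\medskip
\noindent(Q1) Let $(\theta,w,x)$ be a Q-system, not necessarily irreducible, with $w\in\Hom(\id,\theta)$ and $x\in\Hom(\theta,\theta^2)$. Put $d=w^*w>0$. The Q-system determines a $*$-algebra containing $\mathfrak c$, in which every element is $cv$ for a unique $c\in\mathfrak c$, with the relations
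$$vc=\theta(c)v,\qquad v^2=xv,\qquad v^*=w^*x^*v,\qquad w^*v=1.$$
If $u\in\Hom(\theta,\theta_I)$ is unitary and $\theta_I$ is localised in $I$, we call $v_I=uv$ a \emph{generator in $I$}. For $I\subseteq L$, the set $\Nn(L)=\Cn(L)v_I$ does not depend on $I$ or $v_I$. It is a von Neumann algebra, and the inclusions among the algebras $\Cn(L)$ and $\Nn(L)$ are normal. The map $E(cv)=d^{-1}cw$ restricts to a faithful normal conditional expectation of $\Nn(L)$ onto $\Cn(L)$. Further $E(v_Iv_I^*)=d^{-1}$, so that
\begin{equation}\label{expand}
y=d\,E(yv_I^*)\,v_I\qquad(y\in\Nn(L)).
\end{equation}
Every net containing $\Cn$ with finite index arises in this way on bounded intervals.

\medskip
\noindent(Q2) Let $(\theta_\A,w_\A,x_\A)$ and $(\theta_\B,w_\B,x_\B)$ be the Q-systems of $\A$ and $\B$. Their braided product
$$\theta=\theta_\A\theta_\B,\qquad w=w_\A w_\B,\qquad x=\theta_\A\big(\varepsilon(\theta_\A,\theta_\B)\big)\,x_\A\,\theta_\A(x_\B)$$
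is a Q-system. Its $*$-algebra contains those of $\A$ and $\B$, with the copies of $\mathfrak c$ identified, and
$$v=v_\A v_\B,\qquad v_\B v_\A=\varepsilon(\theta_\A,\theta_\B)\,v_\A v_\B.$$

\medskip
From now on $\Nn$ is the net of this braided product. Let $v_{\A,I}$ and $v_{\B,I}$ denote generators in $I$ for $\A$ and $\B$, with endomorphisms $\theta_{\A,I}$ and $\theta_{\B,I}$. If $I_1,I_2\subseteq L$, then $v_{\A,I_1}v_{\B,I_2}$ is a generator in $L$ for $\Nn$. So $\A(L)$ and $\B(L)$ generate $\Nn(L)$, and they are embedded normally by \eqref{expand}. Naturality of the braiding gives
\begin{equation}\label{exchange}
v_{\B,I_2}\,v_{\A,I_1}=\varepsilon(\theta_{\A,I_1},\theta_{\B,I_2})\,v_{\A,I_1}\,v_{\B,I_2},
\end{equation}
where the braiding is a unitary in $\Cn(L)$.

\begin{lem}\label{basic}
\leavevmode
\begin{itemize}
\item[(i)] Let $I\subseteq L$. Every $y\in\Nn(L)$ equals $a\,v_{\B,I}$ for a unique $a\in\A(L)$, and equals $b\,v_{\A,I}$ for a unique $b\in\B(L)$.
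\item[(ii)] If $I_1<I_2$, then $\A(I_1)$ commutes with $\Nn(I_2)$, and $\B(I_2)$ commutes with $\Nn(I_1)$.
\item[(iii)] The algebra $Z=\Cn(I)'\cap\Nn(I)$ is finite dimensional and independent of $I$, and it is the centre of every $\Nn(I)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $y=c\,v_{\A,I}v_{\B,I}$ for a unique $c\in\Cn(L)$. By \eqref{exchange}, we also have $y=c'v_{\B,I}v_{\A,I}$ for a unique $c'\in\Cn(L)$. It remains to note that $\A(L)=\Cn(L)v_{\A,I}$ and $\B(L)=\Cn(L)v_{\B,I}$.

(ii) The braiding in \eqref{exchange} is now $1$. Also $v_{\A,I_1}$ commutes with $\Cn(I_2)$, and $v_{\B,I_2}$ commutes with $\Cn(I_1)$. Hence $\A(I_1)$ commutes with $\B(I_2)$. The claim follows because $\A$ and $\B$ are local and generate $\Nn$.

(iii) By uniqueness of coefficients, $cv_I\in\Nn(I)$ commutes with $\Cn(I)$ exactly when $c\,\theta_I(k)=kc$ for all $k\in\Cn(I)$. Thus
$$\Cn(I)'\cap\Nn(I)=\Hom(\theta_I,\id)\,v_I=\Hom(\theta,\id)\,v,$$
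which is finite dimensional and independent of $I$. In particular $Z$ lies in the algebras of intervals on either side of a given $I$. By (ii) it commutes with $\A(I)$ and $\B(I)$, so it is central in $\Nn(I)$. The reverse inclusion is clear.
\end{proof}

Fix a minimal projection $p\in Z$ and put $\Pn(I)=p\,\Nn(I)$. Multiplication by $p$ is faithful on the factors $\A(I)$, $\B(I)$ and $\Cn(I)$, and we use it to regard them as subfactors of $\Pn(I)$. By Lemma \ref{basic}(iii),
\begin{equation}\label{irred}
\Cn(I)'\cap\Pn(I)=\Comp p.
\end{equation}
So $\Pn(I)$ is a factor. The element $E(p)$ is a positive scalar, and $y\mapsto E(p)^{-1}pE(y)$ is a faithful normal expectation of $\Pn(I)$ onto the type III factor $\Cn(I)$. Hence $\Pn(I)$ is of type III.

\begin{lem}\label{split}
If $K\Subset L$, there is a type I factor $F$ with $\Pn(K)\subseteq F\subseteq\Pn(L)$.
\end{lem}

\begin{proof}
Represent $\Nn(L)$ on the GNS space $H$ of the faithful state $\omega\circ E$, with cyclic vector $\xi$ and modular conjugation $J_L$. The closure $H_0$ of $\Cn(L)\xi$ is the standard space of $\Cn(L)$. Since $E$ preserves the state, $J_L$ restricts on $H_0$ to the modular conjugation of $\Cn(L)$.

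Let $v_K$ be a generator in $K$. We have $\Nn(L)=v_K^*\Cn(L)$ and $E(v_Kv_K^*)=d^{-1}$. So $W=d^{1/2}v_K^*|_{H_0}$ is a unitary from $H_0$ onto $H$. For $k\in\Cn(K)$ and $c\in\Cn(L)$ it satisfies
$$kW=W\theta_K(k),\qquad J_LcJ_L\,W=W\,J_LcJ_L.$$
Now $\theta_K$ maps $\Cn(K)$ normally into itself, and $\Cn$ is split. Therefore multiplication extends to a normal representation $\pi_0$ of $\Cn(K)\ot J_L\Cn(L)J_L$ on $H$.

For $y\in\Nn(K)$ and $z\in\Nn(L)$, formula \eqref{expand} gives
$$y\,J_LzJ_L=d^2\,\pi_0\big(E(yv_K^*)\ot J_LE(zv_K^*)J_L\big)\,v_K\,J_Lv_KJ_L.$$
The right side is a normal function of $y\ot J_LzJ_L$. Indeed it is obtained by composing a right multiplication, a tensor product of two normal expectations, the map $\pi_0$, and another right multiplication. So multiplication extends to a normal representation of $\Nn(K)\ot\Nn(L)'$ on $H$.

Cutting by $p$, we get a normal unital representation of the type III factor $\Pn(K)\ot\Pn(L)'$ on $pH$. By (F1) there is a unitary $T:pH\to pH\ot pH$ with $Tyz'T^*=y\ot z'$ for $y\in\Pn(K)$ and $z'\in\Pn(L)'$. Take $F=T^*(B(pH)\ot1)T$.
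\end{proof}

\begin{prop}\label{relcom}
Let $K\Subset L$, and let $I_-<I_+$ be the components of $L\setminus\overline K$. Then multiplication gives an isomorphism
$$\A(I_-)\ot\B(I_+)\longrightarrow\Pn(K)'\cap\Pn(L).$$
\end{prop}

\begin{proof}
Put $X=\Pn(K)'\cap\Pn(L)$. By Lemma \ref{basic}(ii), $X$ contains $\A(I_-)$ and $\B(I_+)$.

Let $y\in X$. As an element of $\Nn(L)$, it commutes with $\Nn(K)$. Write $y=a\,v_{\B,I_+}$ with $a\in\A(L)$. Since $v_{\B,I_+}$ commutes with $\A(K)$, we have $(ka-ak)v_{\B,I_+}=0$ for all $k\in\A(K)$. By the uniqueness in Lemma \ref{basic}(i), $a\in\A(K)'\cap\A(L)$. As $\A$ is holomorphic, this means that $a\in\A(I_-)\vee\A(I_+)$. Writing instead $y=b\,v_{\A,I_-}$, we find in the same way that $b\in\B(I_-)\vee\B(I_+)$. After multiplying by $p$ we obtain
$$X\subseteq\A(I_-)\vee\Pn(I_+),\qquad X\subseteq\Pn(I_-)\vee\B(I_+).$$

Both algebras on the right are tensor products. For the first, choose $\tilde I_+\Supset I_+$ with $I_-<\tilde I_+$. Lemma \ref{split} gives a type I factor between $\Pn(I_+)$ and $\Pn(\tilde I_+)$, and it commutes with $\A(I_-)$. The second is treated likewise.

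By (F4) and the first inclusion, $X=\A(I_-)\ot X_0$ with $X_0=\A(I_-)'\cap X$. By the second inclusion and \eqref{irred},
$$X_0\subseteq\big(\A(I_-)'\cap\Pn(I_-)\big)\ot\B(I_+)=\B(I_+).$$
Hence $X_0=\B(I_+)$.
\end{proof}

\section{Tensoring with the complementary polygon}\label{doubling}

We now show that the complementary polygon is an inverse. The net $\Pn$ places $\A$ and the reflection of $\B$ on the two sides of a nested family of intervals, where the split property cuts them into bonds.

\begin{prop}\label{inverse}
If $\A$ and $\B$ are commensurable holomorphic nets, then
$$\Sp(\A)\ot\Sp'(\B)\cong\E.$$
\end{prop}

\begin{proof}
Take $\Pn$ from Section \ref{braided}, and put $P_j=\Pn(s_j,-s_j)$ for $0\leq j\leq n-1$. Proposition \ref{relcom} identifies the type III factor $D=P_{n-1}'\cap P_0$ with
$$\A(s_0,s_{n-1})\ot\B(-s_{n-1},-s_0).$$
Under this identification, again by Proposition \ref{relcom},
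\begin{equation}\label{sides}
P_j'\cap P_{j-1}=\A(I_j)\ot\B(-I_j)\qquad(1\leq j\leq n-1).
\end{equation}
These are the first $n-1$ entries of $\Sp(\A)\ot\Sp'(\B)$. The last entry is the commutant of $D$ on $H_\A\ot H_\B$. By (F1), we may therefore compute the polygon in any normal representation of $D$.

By Lemma \ref{split} there are type I factors $F_j$ with
$$P_{n-1}\subseteq F_{n-1}\subseteq P_{n-2}\subseteq\cdots\subseteq P_1\subseteq F_1\subseteq P_0.$$
For $1\leq j\leq n-1$ put
$$X_j=P_j'\cap F_j,\qquad Y_{j-1}=F_j'\cap P_{j-1}.$$
Since $P_{j-1}=F_j\ot Y_{j-1}$, we have
\begin{equation}\label{XY}
P_j'\cap P_{j-1}=Y_{j-1}\ot X_j.
\end{equation}
Comparing with \eqref{sides}, we see that these $X_j$ and $Y_{j-1}$ are injective factors.

For $1\leq j\leq n-2$ the algebra $F_{j+1}'\cap F_j$ is a type I factor, which we write as $B(H_j)$. Then $F_j=F_{j+1}\ot B(H_j)$ and $P_j=F_{j+1}\ot Y_j$. So $X_j$ and $Y_j$ are each other's commutants on $H_j$. Moreover $P_0=Y_0\ot B(H_1)\ot\cdots\ot B(H_{n-2})\ot F_{n-1}$, and hence
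$$D=Y_0\ot B(H_1)\ot\cdots\ot B(H_{n-2})\ot X_{n-1}.$$

Represent $Y_0$ on a Hilbert space $H_0$ and $X_{n-1}$ on a Hilbert space $H_{n-1}$, and put $X_0=Y_0'$ and $Y_{n-1}=X_{n-1}'$. These are again injective factors. The commutant of $D$ on $H_0\ot\cdots\ot H_{n-1}$ is $Y_{n-1}\ot X_0$. Together with \eqref{XY}, this shows that
$$\Sp(\A)\ot\Sp'(\B)\cong\bond_0(X_0)\ot\cdots\ot\bond_{n-1}(X_{n-1}).$$
Now tensor both sides with $\E$. The left side is unchanged by Proposition \ref{absorb}, and the right side becomes $\E$ by \eqref{bondeq}.
\end{proof}

\begin{rem}
Holomorphy is necessary in Proposition \ref{inverse}. For $n=4$, the model polygon satisfies $(\m_1\vee\m_3)'=\m_2\vee\m_4$. This identity for $\Sp(\A)\ot\Sp'(\B)$ forces equality in \eqref{mu} for both nets.
\end{rem}

\begin{thm}\label{main}
Let $\A$ and $\B$ be commensurable holomorphic nets, and let $\Sigma$ be a finite subset of the circle. There is a unitary $V:H_\A\to H_\B$ such that
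$$V\A(I)V^*=\B(I)$$
for every interval $I$ whose end points lie in $\Sigma$.
\end{thm}

\begin{proof}
After enlarging $\Sigma$ and applying a M\"obius transformation, we may assume that $\Sigma=\{s_0,\ldots,s_{n-1}\}$ as in Section \ref{polygons}. Apply Proposition \ref{inverse} to the pairs $(\B,\B)$ and $(\A,\B)$, and Proposition \ref{absorb} to $\A$ and $\B$. This gives
$$\Sp(\A)\cong\Sp(\A)\ot\E\cong\Sp(\A)\ot\Sp'(\B)\ot\Sp(\B)\cong\E\ot\Sp(\B)\cong\Sp(\B).$$
So some unitary $V$ carries $\A(I_j)$ onto $\B(I_j)$ for every $j$. By strong additivity, the algebra of any interval with end points in $\Sigma$ is generated by the algebras of the $I_j$ which it contains.
\end{proof}

\section{Half-sided modular vectors for a fixed inclusion}\label{counter}

In this section we apply Theorem \ref{main} with $\Sigma=\{0,1,\infty\}$. Call $\Omega$ a \emph{modular vector} for $\n\subset\m$ if $(\n\subset\m,\Omega)$ is a standard half-sided modular inclusion. Weiner's conjecture says that all the modular vectors for a given inclusion of factors yield equivalent triples.

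\begin{thm}\label{weiner}
Weiner's conjecture is false. More precisely, the following hold.
\begin{itemize}
\item[(i)] The inclusions $\A_\Lambda(1,\infty)\subset\A_\Lambda(0,\infty)$, for even unimodular lattices $\Lambda$ of a fixed rank, are all unitarily equivalent. In rank $24$ they are also equivalent to $\A^\natural(1,\infty)\subset\A^\natural(0,\infty)$.
\item[(ii)] For every $m\geq1$ there is an inclusion of injective type III$_1$ factors with $m+1$ mutually inequivalent modular vectors, each of which defines a holomorphic net.
\item[(iii)] There is an inclusion of injective type III$_1$ factors with infinitely many mutually inequivalent modular vectors.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) follows from Theorem \ref{main} and Examples \ref{lattice} and \ref{moon}.

(ii) For $0\leq k\leq m$, let $\Lambda_k$ be the orthogonal sum of $3k$ copies of $E_8$ and $m-k$ copies of the Leech lattice. These lattices are even and unimodular of rank $24m$. By (i) there are unitaries $V_k$ carrying the inclusion of $\A_{\Lambda_k}$ onto that of $\A_{\Lambda_0}$. The image under $V_k$ of the vacuum is a modular vector for the latter inclusion, and its triple is equivalent to $\iota(\A_{\Lambda_k})$. Since $h(\A_{\Lambda_k})=24m+720k$, these triples are mutually inequivalent by Lemma \ref{h}.

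(iii) Let $\D$ be the tensor product of countably many copies of $\A^\natural$, taken along the vacuum vectors. It is a strongly additive net with injective local algebras, and $h(\D)=0$. For $k\geq0$ put $\D_k=\D\ot\A_{E_8}^{\ot3k}$. By (i), the inclusion of $\D_k$ is unitarily equivalent to that of $\D\ot(\A^\natural)^{\ot k}$, and this net is isomorphic to $\D$. On the other hand $h(\D_k)=744k$. We conclude as in (ii).
\end{proof}

\begin{rem}
The choice $\Sigma=\{0,1,\infty\}$ plays no special role in this proof. In each family the nets cannot be distinguished by any finite collection of local algebras. So the infinitely many algebras in Weiner's theorem \cite{We} cannot be reduced to finitely many, even for lattice nets.
\end{rem}

\section{Cocycle conjugacy for translation semigroups}\label{cocycle}

We finish by showing that the semigroup $\alpha^\A$ does determine the net. Recall that \en-semigroups $\alpha$ on $\m$ and $\beta$ on $\tilde\m$ are cocycle conjugate if there are an isomorphism $\Theta:\m\to\tilde\m$ and a strongly continuous family of unitaries $u_t\in\tilde\m$ such that
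$$u_{s+t}=u_s\beta_s(u_t),\qquad \Theta\circ\alpha_t=\Ad u_t\circ\beta_t\circ\Theta\qquad(s,t\geq0).$$

Let $\mathfrak A$ be the $C^*$-algebra generated by the $\A(I)$ with $I$ bounded, and define $\mathfrak B$ in the same way. The next lemma is the argument with relative commutants from \cite{MS1} and \cite{MS2}, applied to nets.

\begin{lem}\label{semiflow}
Let $\A$ and $\B$ be strongly additive. If $\alpha^\A$ and $\alpha^\B$ are cocycle conjugate, there is an isomorphism $\phi:\mathfrak A\to\mathfrak B$ which intertwines the translations and maps $\A(I)$ onto $\B(I)$ for every bounded $I$.
\end{lem}

\begin{proof}
Write $\alpha=\alpha^\A$ and $\beta=\alpha^\B$, and put $\phi_t=\Ad u_t^*\circ\Theta$. Then $\phi_t\circ\alpha_t=\beta_t\circ\Theta$. So $\phi_t$ maps $\A(t,\infty)$ onto $\B(t,\infty)$, and hence maps $\A(0,t)$ onto $\B(0,t)$.

The cocycle identity gives $\phi_{s+t}=\Ad\beta_s(u_t^*)\circ\phi_s$. As $\beta_s(u_t)$ commutes with $\B(0,s)$, the maps $\phi_{s+t}$ and $\phi_s$ agree on $\A(0,s)$. Thus they define a single map $\phi$ on $\bigcup_t\A(0,t)$. For $y\in\A(0,t)$,
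$$\phi(\alpha_s(y))=\beta_s(u_t^*)\,\beta_s(\Theta(y))\,\beta_s(u_t)=\beta_s(\phi(y)).$$
So $\phi$ maps $\A(s,s+t)$ onto $\B(s,s+t)$, and it extends to $\mathfrak A$ by translation.
\end{proof}

We use the following theorem of Camassa, Longo, Tanimoto and Weiner \cite{CLTW}. Let $\A$ be completely rational and diffeomorphism covariant. There is an isomorphism $\Exp_\A$ from $\mathfrak A$ onto the $C^*$-algebra generated by the $\A(I)$ with $I\Subset(0,\infty)$, which maps each $\A(I)$ onto $\A(\exp I)$. The state $\omega\circ\Exp_\A$ is the unique locally normal KMS state for the translations at inverse temperature $2\pi$.

\begin{thm}\label{rigid}
Let $\A$ and $\B$ be completely rational, diffeomorphism covariant nets. Then $\alpha^\A$ and $\alpha^\B$ are cocycle conjugate if and only if $\iota(\A)$ and $\iota(\B)$ are equivalent. In that case $\alpha^\A$ and $\alpha^\B$ are conjugate.
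\end{thm}

\begin{proof}
An equivalence of the triples intertwines the M\"obius representations, as in Lemma \ref{h}. So it conjugates the semigroups.

Conversely, let $\phi$ be given by Lemma \ref{semiflow}. Then $\omega_\B\circ\Exp_\B\circ\,\phi$ is a locally normal KMS state on $\mathfrak A$, so it equals $\omega_\A\circ\Exp_\A$. Hence $\Psi=\Exp_\B\circ\,\phi\circ\Exp_\A^{-1}$ preserves the vacuum state, and maps $\A(I)$ onto $\B(I)$ for all $I\Subset(0,\infty)$. The vacuum vectors are cyclic for these algebras, so $y\Omega_\A\mapsto\Psi(y)\Omega_\B$ extends to a unitary implementing $\Psi$. Passing to weak closures, this unitary carries $\A(0,\infty)$ onto $\B(0,\infty)$ and $\A(1,\infty)$ onto $\B(1,\infty)$.
\end{proof}

Applying Theorems \ref{main} and \ref{rigid} to the nets of $E_8^{\oplus3}$ and the Leech lattice, we obtain the following.

\begin{cor}
There are \en-semigroups $\alpha$ and $\beta$ on $R_\infty$ which are not cocycle conjugate, but which have the following property. For any times $t_1,\ldots,t_k>0$, some automorphism of $R_\infty$ maps $\alpha_{t_i}(R_\infty)$ onto $\beta_{t_i}(R_\infty)$ for all $i$.
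\end{cor}

\end{document}
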